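# Automatic continuity of orthogonality preserving bijections on C\*-algebras and JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all orthogonality preserving linear bijections from a JB\*-triple $E$ onto JB\*-triples are continuous if and only if $E$ has no infinite-dimensional Hilbert space as a summand. We also determine exactly when all such bijections are weighted triple isomorphisms. Both conclusions hold for every C\*-algebra and every JB\*-algebra. The proof shows that every complete M-norm on a C\*-algebra is equivalent to the C\*-norm. Finally, we prove the Araujo–Jarosz conjecture on zero-product preserving bijections of C\*-algebras.

## 1. Introduction

Elements $a,b$ of a JB\*-triple $E$ are *orthogonal*, written $a\perp b$, if $\{a,b,E\}=0$. In a C\*-algebra this means $ab^*=b^*a=0$. A linear map $T$ is *orthogonality preserving* (OP) if $a\perp b$ implies $Ta\perp Tb$. A (semi)norm $p$ on $E$ is an *M-(semi)norm* if
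$$p(a+b)=\max\{p(a),p(b)\}\qquad\text{whenever }a\perp b .$$
If $T$ is an OP map into a JB\*-triple, then $\|T(\cdot)\|$ is an M-seminorm.

A *Hilbert triple* is a nonzero Hilbert space with product $\{x,y,z\}=\frac12(\langle x,y\rangle z+\langle z,y\rangle x)$. It has no pair of nonzero orthogonal elements, so every linear map on it is OP. A *Hilbert summand* of $E$ is a closed subtriple $H$ that is a Hilbert triple and satisfies $E=H\oplus H^\perp$.

### Previous results

Bounded OP maps on C\*-algebras and JB\*-algebras were described in [Wo, B+, BFGP]. Automatic continuity was known for special classes:

* OP bijections between commutative C\*-algebras (Jarosz [Ja], Jeang–Wong [JW]) and between commutative JB\*-triples (Cabezas–Peralta [CP]).
* Bijections preserving orthogonality in both directions between von Neumann algebras or compact C\*-algebras, and between weakly compact JB\*-triples or atomic JBW\*-triples without infinite-dimensional Hilbert summands (Burgos–Garcés–Peralta [BGP1, BGP2]).
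* Complete M-norms on von Neumann algebras and compact C\*-algebras (Oikhberg–Peralta–Ramírez [OPR], who raised the problem for general C\*-algebras).

Araujo and Jarosz [AJ] conjectured that every linear bijection between C\*-algebras that preserves zero products in both directions is continuous. Known cases include W\*-algebras [LTW], CCR algebras with Hausdorff spectrum [LW], and zero-product balanced algebras [GT].

To my knowledge, all these problems were open for general C\*-algebras. This account of the literature is from memory.

### New results

**Theorem A.** *Let $p$ be a complete M-norm on a JB\*-triple $E$. Then $E$ is an orthogonal direct sum $E'\oplus H_1\oplus\dots\oplus H_n$, with $n\ge0$, where the $H_k$ are infinite-dimensional Hilbert summands and $p$ is equivalent to the original norm on $E'$. Consequently, the following are equivalent.*

1. *$E$ has no infinite-dimensional Hilbert summand.*
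2. *Every complete M-norm on $E$ is equivalent to the original norm.*
3. *Every injective OP linear map with closed range from $E$ into a JB\*-triple is continuous.*
4. *Every linear bijection $E\to E$ preserving orthogonality in both directions is continuous.*

A *central weight* on $E$ is a bounded operator $h$ with spectrum in $(0,\infty)$ such that
$$h\{x,y,z\}=\{hx,y,z\}=\{x,hy,z\}.$$
Call a Cartan factor representation of $E$ (see (J6) below) *good* if its factor is not a Hilbert triple of dimension at least $2$.

**Theorem B.** *For a JB\*-triple $E$ the following are equivalent.*

1. *The good representations separate the points of $E$.*
2. *Every OP linear bijection $T$ from $E$ onto a JB\*-triple has the form $T=S\circ h$, where $S$ is a triple isomorphism and $h$ is a central weight.*

Every factor representation of a C\*-algebra or JB\*-algebra is good, because its factor has a unit. The factors of a commutative JB\*-triple are one-dimensional. We therefore obtain the following, which contains the bijection theorem of [CP].

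**Corollary.** *Every OP linear bijection from a C\*-algebra, a JB\*-algebra or a commutative JB\*-triple onto a JB\*-triple is a weighted triple isomorphism. In particular, it is continuous and its inverse is OP.*

The last theorem proves the Araujo–Jarosz conjecture, assuming preservation in one direction only.

**Theorem C.** *Let $T:A\to B$ be a linear bijection between C\*-algebras such that $ab=0$ implies $T(a)T(b)=0$. Then $T(a)=\Theta(ga)$, where $g$ is an invertible central multiplier of $A$ and $\Theta$ is an algebra isomorphism. In particular, $T$ is continuous.*

The commutative proofs rest on point evaluations. In their place we use limits of functionals that norm elements of small support for $p$. The main step, Proposition 4.1, uses the rigidity of M-seminorms on $2\times2$ matrices to show that these functionals are also continuous for the original norm.

## 2. Background

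Let $W=E^{**}$, and write
$$L(a,b)x=\{a,b,x\},\qquad Q(a)x=\{a,x,a\},\qquad B(a)=I-2L(a,a)+Q(a)^2 .$$
We use the following standard facts. General references are [Ch, FR1, FR2, Ka, Lo].

**(J1)** $W$ is a JB\*-triple containing $E$ as a subtriple. Its product is separately weak\*-continuous, and $\|\{a,b,c\}\|\le\|a\|\|b\|\|c\|$. Injective triple homomorphisms are isometric. Surjective linear isometries between JB\*-triples are triple isomorphisms.

**(J2)** For a tripotent $u\in W$, let $W_j(u)$, $j=0,1,2$, be the $j$-eigenspace of $2L(u,u)$. The corresponding Peirce projections $P_j(u)$ are contractive, with $P_2(u)=Q(u)^2$ and $P_0(u)=B(u)$. We have $\{W_i,W_j,W_k\}\subset W_{i-j+k}$ and $W_2\perp W_0$. The space $W_2(u)$ is a JB\*-algebra with product $\{x,u,y\}$ and involution $Q(u)$.

Orthogonal tripotents $u_1,\dots,u_n$ give a decomposition $W=\bigoplus_{0\le i\le j\le n}W_{ij}$. Here $W_{ij}=W_{ji}$, and $2L(u_k,u_k)=\delta_{ik}+\delta_{jk}$ on $W_{ij}$. We have $\{W_{ij},W_{jk},W_{kl}\}\subset W_{il}$, and products that cannot be written in this form vanish.

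**(J3)** Each $a\in E$ has a triple functional calculus $f\mapsto f(a)\in E$, for continuous $f$ on $[0,\infty)$ with $f(0)=0$. It extends to bounded Borel functions, with values in $W$. The range tripotent of $a$ is $r(a)=1_{(0,\infty)}(a)$. The space
$$E(a):=\overline{Q(a)E}=E\cap W_2(r(a))$$
is a weak\*-dense JB\*-subalgebra of $W_2(r(a))$ in which $a$ is positive [BCZ, Proposition 2.1]. If $d\in E(a)_+$, then $r(d)$ is the range projection of $d$, and $E(d)$ is a JB\*-subalgebra of $E(a)$.

**(J4)** Orthogonality is symmetric and is equivalent to $\{a,a,b\}=0$, so it does not depend on the ambient triple. For $a\in E$ and $b\in W$ it is equivalent to $b\in W_0(r(a))$. If $a\perp b$ in $E$, then $E(a)\perp E(b)$, $r(a+b)=r(a)+r(b)$, and $\|a+b\|=\max\{\|a\|,\|b\|\}$. See [B+]. We write $a^\perp=E\cap W_0(r(a))$.

**(J5)** A JB\*-algebra generated by two self-adjoint elements, and possibly a unit, embeds as a Jordan \*-algebra of Hilbert space operators (Shirshov–Cohn; see [Wr]).

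**(J6)** The weak\*-closed ideals of $W$ that are Cartan factors are mutually orthogonal direct summands. The projections $\pi:W\to C_\pi$ onto them are weak\*-continuous triple homomorphisms, called the *factor representations*. They separate the points of $E$ [FR2], and $\pi(E)$ is weak\*-dense in $C_\pi$.

In a Cartan factor $C$, nonzero orthogonal elements $a,b$ satisfy $\{a,C,b\}\ne0$. A nonzero tripotent $v\in C$ is *minimal* if $P_2(v)C=\mathbb Cv$. If in addition $P_0(v)C=0$, then $C$ is a Hilbert triple.

Let $\mathcal F$ be the set of continuous functions $[0,\infty)\to[0,1]$ vanishing near $0$. Write $f\prec g$ if $fg=f$.

**Lemma 2.1.** *If $u\in W$ is a tripotent and $e\in u+W_0(u)$, then $P_2(u)Q(e)^2=P_2(u)$ and $B(e)W\subset W_0(u)$. In particular, $B(g(a))E\subset f(a)^\perp$ whenever $f\prec g$ in $\mathcal F$.*

*Proof.* Write $e=u+e'$. On $W_2(u)$, $W_1(u)$ and $W_0(u)$, the map $Q(e)$ equals $Q(u)$, $2\{u,\cdot,e'\}$ and $Q(e')$ respectively. So $Q(e)$ preserves the three spaces, as does $L(e,e)=L(u,u)+L(e',e')$. This gives the first identity and shows that $B(e)=0$ on $W_2(u)$.

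For $x\in W_1(u)$, apply $L(x,u)$ to $\{u,e',e'\}=0$. The Jordan identity gives $2\{u,\{u,x,e'\},e'\}=\{x,e',e'\}$, which says that $B(e)x=0$. ∎

**Lemma 2.2.** *Let $0\ne c\in E$.*

(a) *$E(c)_+$ contains an infinite sequence of nonzero mutually orthogonal elements, or a nonzero tripotent $v$ with $W_2(v)=\mathbb Cv$.*

(b) *At least one of the following holds.*

* **(I)** *There are $a\in E(c)_+$ and $b\in a^\perp$ with $\{a,E,b\}\neq0$.*
* **(II)** *$C_\pi$ is a Hilbert triple for every factor representation $\pi$ with $\pi(c)\ne0$.*

*Proof.* A real subspace $X$ of self-adjoint elements with $\dim X\ge2$ contains an element that is neither positive nor negative, because $X\setminus\{0\}$ is connected.

(a) If $\dim E(d)=1$ for some $d\in E(c)_+$, take $v=r(d)$. Otherwise, for each nonzero $d\in E(c)_+$, the algebra $E(d)$ contains a self-adjoint $x$ whose orthogonal parts $x_+$ and $x_-$ are both nonzero. Keep $x_+$ and repeat inside $E(x_-)$.

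(b) Suppose that (I) fails and $\pi(c)\neq0$. By (J6),
$$a\in E(c)_+,\quad b\in a^\perp,\quad \pi(a)\ne0\quad\Longrightarrow\quad\pi(b)=0. \tag{2.1}$$
Put $v=\pi(r(c))$. Then $\pi$ is a Jordan \*-homomorphism from $E(c)$ into $W_2(v)$ with weak\*-dense range. For self-adjoint $x\in E(c)$, (2.1) shows that $\pi(x_+)=0$ or $\pi(x_-)=0$. By the opening remark, $W_2(v)=\mathbb Cv$. Hence $\pi(c)=\lambda v$ with $\lambda>0$.

Choose $f\prec g$ in $\mathcal F$ with $f(\lambda)=1$. Then $\pi(f(c))=\pi(g(c))=v$. Lemma 2.1 and (2.1) give $P_0(v)\pi(E)=\pi(B(g(c))E)=0$. So $C_\pi$ is a Hilbert triple. ∎

## 3. M-seminorms

In Sections 3 and 4, $p$ is an M-seminorm on $E$, with no continuity assumed. For $d\in E$ put
$$\nu(d)=\sup\{p(x):x\in E(d)_+,\ \|x\|\le1\}.$$
If $\nu(d)<\infty$, then $p(x)\le\nu(d)\|x\|$ for self-adjoint $x\in E(d)$, since $x_+\perp x_-$. Hence $p\le2\nu(d)\|\cdot\|$ on $E(d)$.

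**Lemma 3.1.** (a) *If $X_1,X_2,\dots$ are mutually orthogonal subspaces of $E$, then $p$ is bounded on all but finitely many of them.*

(b) *If a linear functional $\psi$ satisfies $|\psi|\le p$ and $\psi(b)=p(b)>0$, then $\psi$ vanishes on $b^\perp$.*

*Proof.* (a) This is the usual gliding hump argument, as in [Ja]. If the claim fails, pass to a subsequence and choose $x_n\in X_n$ with $\|x_n\|\le2^{-n}$ and $p(x_n)\ge n$. For $x=\sum x_n$ we have $x-x_n\perp x_n$. So $p(x)\ge n$ for every $n$, which is absurd.

(b) Let $x\perp b$. For all small $\lambda\in\mathbb C$ we have $|p(b)+\lambda\psi(x)|\le p(b+\lambda x)=p(b)$. Hence $\psi(x)=0$. ∎

Let $S_2\subset M_2$ be the triple of complex symmetric $2\times2$ matrices, and put $\sigma=e_{12}+e_{21}$.

**Lemma 3.2.** *Every M-seminorm $q$ on $S_2$ or $M_2$ is a multiple of the operator norm.*

*Proof.* We begin with $S_2$. For a unit vector $\xi\in\mathbb C^2$ put $u_\xi=\xi\xi^{t}$ and $m(\xi)=q(u_\xi)$. The function $m$ is continuous and does not depend on the phase of $\xi$. By Takagi's factorization, each element of $S_2$ is $\alpha u_\xi+\beta u_\eta$ for some orthonormal basis $\xi,\eta$, and $u_\xi\perp u_\eta$. So it suffices to show that $m$ is constant.

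For an orthonormal basis $\xi,\eta$ put
$$\xi_\theta=\cos\theta\,\xi+\sin\theta\,\eta,\qquad \eta_\theta=-\sin\theta\,\xi+\cos\theta\,\eta .$$
Then $u_\xi+u_\eta=u_{\xi_\theta}+u_{\eta_\theta}$. By varying $\theta$ and the phase of $\eta$, we reach every orthonormal basis up to phases. Hence $\max\{m(\xi),m(\eta)\}$ is the same for all bases. If it is $0$ we are done. Otherwise normalize it to be $1$, so that $q\le\|\cdot\|$.

Suppose $m(\zeta)=1$. Choose a functional $\psi$ with $|\psi|\le q$ and $\psi(u_\zeta)=1$. It extends to a norm-one functional on $M_2$. A rank-one partial isometry has a unique norming functional, so $\psi(x)=\zeta^*x\bar\zeta$. Thus
$$m(\zeta)=1\quad\Longrightarrow\quad|\zeta^*x\bar\zeta|\le q(x)\quad\text{for all }x\in S_2.$$

Now suppose $m(\xi)=\mu<1$. For small $\theta>0$ we have $m(\xi_\theta)<1$, so $m(\eta_\theta)=1$. Taking $\zeta=\eta_\theta$ and $x=u_\xi+\mu u_\eta$ gives
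$$\sin^2\theta+\mu\cos^2\theta\le q(x)=\mu,$$
a contradiction.

Finally, by the singular value decomposition, $M_2$ is the union of the subtriples $S_2U\cong S_2$ with $U$ unitary. Any two of these three-dimensional subspaces intersect nontrivially, so their constants agree. ∎

The next lemma carries a bound from $E(d)$ to elements outside it.

**Lemma 3.3.** *Suppose $p\le N\|\cdot\|$ on $E(d)$. Let $u=r(d)$ and $z,z'\in E\cap W_1(u)$.*

(a) *If $y\in E(z)\cap W_0(u)$, then $p(y)\le N\|y\|$.*

(b) *If $b\in E(d)$, then $p(\{z,b,z'\})\le2N\|z\|\|b\|\|z'\|$.*

*Proof.* (a) Since $W_1(u)$ is a weak\*-closed subtriple, it contains $r(z)$. The adjoint $y^*=Q(r(z))y$ of $y$ in the JB\*-algebra $E(z)$ therefore lies in $E\cap W_2(u)=E(d)$. In particular, $y\perp y^*$.

By (J5), represent the JB\*-algebra generated by $y$ on a Hilbert space. There $y\perp y^*$ means $y^2=0$. By polar decomposition we may write $y=k\otimes e_{12}$ with $k\ge0$, up to a zero summand. Consider the linear map $S_2\to E(z)$ given by
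$$\xi=\begin{pmatrix}\alpha&\beta\\ \beta&\gamma\end{pmatrix}\longmapsto \alpha y+\beta|y+y^*|+\gamma y^*=k\otimes\xi\sigma .$$
It is OP, so its composition with $p$ is an M-seminorm on $S_2$. Lemma 3.2 gives $p(y)=p(y^*)\le N\|y\|$.

(b) We have $Q(z)b\in E(z)\cap W_0(u)$, so (a) gives $p(Q(z)b)\le N\|z\|^2\|b\|$. Normalize $z$ and $z'$, and use $4\{z,b,z'\}=Q(z+z')b-Q(z-z')b$. ∎

We now construct the substitutes for point evaluations.

**Lemma 3.4.** *Suppose that $p$ is a norm, $a\neq0$, and $\nu(a)<\infty$. Then there are $w>0$, functions $k_1\succ k_2\succ\cdots$ in $\mathcal F$, and a linear functional $\psi$ on $E$ with $|\psi|\le p$, such that the elements $e_n=k_n(a)$ satisfy*
$$\psi(e_n^\perp)=0,\qquad \operatorname{Re}\psi(e_n)\ge w,\qquad \nu(e_n)\to w .$$

*Proof.* For $f\in\mathcal F$, the number $\nu(f(a))$ depends only on the open set $\{f>0\}$, and increases with it. For $t>0$ put
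$$w(t)=\inf\{\nu(f(a)):f\in\mathcal F,\ f(t)>0\}.$$

Suppose that $w(t)=0$ for all $t$. Fix a compactly supported $k\in\mathcal F$ with $k(a)\ne0$, and let $\varepsilon>0$. The sets $\{f>0\}$ with $\nu(f(a))<\varepsilon$ cover $\operatorname{supp}k$. Take a partition of unity by tent functions $\tau_j$, with $\tau_i\tau_j=0$ for $|i-j|\ge2$, so fine that each $k\tau_j$ is supported in one of these sets. Then $p((k\tau_j)(a))\le\varepsilon$. The terms with $j$ even are mutually orthogonal, as are those with $j$ odd, so $p(k(a))\le2\varepsilon$. Hence $p(k(a))=0$, contradicting that $p$ is a norm.

So we can fix $t$ with $w:=w(t)>0$. Choose $k_1\succ k_2\succ\cdots$, each equal to $1$ near $t$, with supports shrinking to $\{t\}$. Then $\nu(e_n)\downarrow w$. Choose nonzero positive contractions $b_n\in E(e_n)$ with $p(b_n)\to w$. By Hahn–Banach there are functionals $\psi_n$ with $|\psi_n|\le p$ and $\psi_n(b_n)=p(b_n)$. Let $\psi$ be their pointwise limit along a free ultrafilter.

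For $n\ge m$ we have $e_m^\perp\subset b_n^\perp$. So $\psi(e_m^\perp)=0$ by Lemma 3.1(b).

For $n>m$ we have $0\le b_n\le r(e_n)\le e_m$. Thus $2b_n-e_m$ is a self-adjoint contraction in $E(e_m)$, and
$$2p(b_n)-\operatorname{Re}\psi_n(e_m)\le\nu(e_m).$$
Hence $\operatorname{Re}\psi(e_m)\ge2w-\nu(e_m)$. The left side does not depend on $m$, because $e_m-e_{m+1}\perp e_{m+2}$. Letting $m\to\infty$ finishes the proof. ∎

## 4. The local estimate

Let $a\perp b$ in $E$, and let $M=E(a+b)$. The identity
$$Q(a+b)x=Q(a)x+2\{a,x,b\}+Q(b)x$$
is the Peirce decomposition of its left side relative to $r(a)$. Hence
$$M=E(a)\oplus M_{12}\oplus E(b),\qquad M_{12}=M\cap W_1(r(a))\supset\{a,E,b\}. \tag{4.1}$$
The summands are self-adjoint, and the projections onto them are contractive.

Let $0\neq z=z^*\in M_{12}$. By (J5), represent on a Hilbert space the unital JB\*-subalgebra of $W_2(r(a+b))$ generated by $z$ and $r(a)$. The operator $z$ is off-diagonal with respect to the projection $r(a)$. By polar decomposition, apart from a summand on which $z$ vanishes, we have $z=k\otimes\sigma$ and $r(a)=1\otimes e_{11}$ with $k\ge0$. So $f\otimes\xi\mapsto f(k)\otimes\xi$ defines a Jordan \*-homomorphism
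$$\Phi:C_0((0,\|z\|])\otimes S_2\longrightarrow M .$$
Its range lies in $M$ because it is spanned by odd functions of $z$ and the Peirce components of even functions of $z$.

We call $\Phi$ the *cone of $z$*. Its bidual extends it to bounded Borel functions, with values in $W$. Write
$$f_{11}=\Phi(f\otimes e_{11}),\qquad f_{22}=\Phi(f\otimes e_{22}),\qquad f_{12}=\Phi(f\otimes\sigma).$$
With $\iota(t)=t$, we have $\iota_{12}=z$, $\iota_{11}\in E(a)_+$, $\|\iota_{11}\|=\|z\|$, and $f_{11}=f(\iota_{11})$. The map $\xi\mapsto\Phi(\iota\otimes\xi)$ is OP, so Lemma 3.2 gives
$$p(z)=p(\iota_{11}). \tag{4.2}$$

**Proposition 4.1.** *Fix a cone, and let $f\prec g\prec l$ in $\mathcal F$ with $\nu(l_{11})<\infty$. For every $x\in E$ there is $\tilde x\in E$ such that*
$$x-\tilde x\perp f_{11}\qquad\text{and}\qquad p(\tilde x)\le40\,\nu(l_{11})\|x\| .$$

*Proof.* Put $N=2\nu(l_{11})$ and $e=l_{11}+l_{22}$.

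*Step 1: a bound on $E(e)$.* We have $p\le N\|\cdot\|$ on $E(l_{11})$. Also $l_{12}\in W_1(r(l_{11}))$ and $E(l_{22})\subset E(l_{12})\cap W_0(r(l_{11}))$. By Lemma 3.3(a),
$$p\le N\|\cdot\|\quad\text{on }E(l_{22}). \tag{4.3}$$
Now decompose $E(e)$ as in (4.1), for the pair $l_{11},l_{22}$. A self-adjoint element $y$ of the middle summand satisfies $p(y)\le N\|y\|$, by (4.2) applied to its own cone. So $p\le 2N\|\cdot\|$ on that summand, and
$$p\le4N\|\cdot\|\quad\text{on }E(e). \tag{4.4}$$

*Step 2: construction of $\tilde x$.* Consider the orthogonal tripotents
$$v_1=r(f_{11}),\quad v_2=r(f_{22}),\quad v_3=r(g_{11})-v_1,\quad v_4=r(g_{22})-v_2,$$
with joint Peirce spaces $W_{ij}$. Put $v_{12}=r(f_{12})$. Computing with $S_2$-valued Borel functions, we find
$$v_{12}\in W_{12},\qquad g_{11}\in v_1+W_{33},\qquad g_{22}\in v_2+W_{44},\qquad g_{12}\in v_{12}+W_{34}.$$
Define elements of $E$ by
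$$x'=x-Q(e)^2x,\qquad z'=2\{g_{12},g_{11},x'\},\qquad y=2\{g_{12},g_{22},z'\},\qquad \tilde x=Q(e)^2x+y .$$

*Step 3: orthogonality.* Let $u=v_1+v_2+v_3+v_4$. Since $g\prec l$, we have $e\in u+W_0(u)$. Lemma 2.1 gives $P_2(u)x'=0$, so
$$x'=\sum_{i=0}^4x_{i0},\qquad x_{i0}\in W_{i0}.$$
Put $R=2L(v_{12},v_1+v_2)$. By the Peirce rules, $R$ maps $W_{10}$ into $W_{20}$ and $W_{20}$ into $W_{10}$, and
$$z'\in Rx_{10}+W_{40},\qquad y\in R^2x_{10}+W_{30}. \tag{4.5}$$
The elements $v_\pm=\frac12(v_1+v_2\pm v_{12})$ are orthogonal tripotents, and
$$R=2L(v_+,v_+)-2L(v_-,v_-).$$
The space $W_1(v_++v_-)$ is the sum of two joint Peirce spaces of $v_+,v_-$, on which $R$ acts as $1$ and $-1$. This space contains $x_{10}$, so $R^2x_{10}=x_{10}$. Therefore
$$x-\tilde x=x'-y\in W_{00}+W_{20}+W_{30}+W_{40}\subset W_0(v_1).$$
That is, $x-\tilde x\perp f_{11}$.

*Step 4: the estimate.* By (4.5), $z'\in W_{20}+W_{40}$. Thus both $z'$ and $g_{12}$ lie in $W_1(v_2+v_4)=W_1(r(g_{22}))$. Moreover $\|z'\|\le4\|x\|$ and $E(g_{22})\subset E(l_{22})$. By (4.3) and Lemma 3.3(b), $p(y)\le16N\|x\|$. By (4.4), $p(Q(e)^2x)\le4N\|x\|$. Hence $p(\tilde x)\le20N\|x\|$. ∎

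## 5. Proof of Theorem A

The central statement does not need completeness.

**Theorem 5.1.** *Let $p$ be an M-norm on $E$ that is bounded on each Hilbert summand. Then the linear functionals that are continuous for both $p$ and $\|\cdot\|$ separate the points of $E$.*

*Proof.* Let $\|s\|=1$ and $\varepsilon=1/80$. Let $c_0$ and $\hat s$ be obtained from $s$ by applying the functions $(t-1+\varepsilon)_+$ and $\min\{t/(1-\varepsilon),1\}$, respectively. Then
$$c_0\neq0,\qquad\|s-\hat s\|\le\varepsilon,\qquad \hat s-r(c_0)\perp r(c_0).$$
By Lemmas 2.2(a) and 3.1(a), there is a nonzero $c\in E(c_0)_+$ with $\nu(c)<\infty$.

We claim that there is a nonzero $a\in E(c)_+$ for which the data $w,\psi,(e_n)$ of Lemma 3.4 satisfy
$$\psi\in E^*,\qquad |\psi(x)|\le40w\|x\|\quad\text{for all }x\in E(s). \tag{5.1}$$

The claim implies the theorem. Indeed, $r(e_2)\le r(c_0)$, so both $\hat s$ and $e_1$ lie in $r(e_2)+W_0(r(e_2))$. Hence $\hat s-e_1\perp e_2$, and $\psi(\hat s)=\psi(e_1)$. It follows that
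$$\operatorname{Re}\psi(s)\ge w-40w\varepsilon>0 .$$
To prove the claim, apply Lemma 2.2(b) to $c$.

**Case (I).** For the pair given by (I), the space $M_{12}$ in (4.1) is nonzero. Take the cone of a nonzero self-adjoint element of it, and apply Lemma 3.4 to $\iota_{11}\in E(c)_+$. Then $e_n=(k_n)_{11}$. Proposition 4.1, with $(f,g,l)=(k_{n+2},k_{n+1},k_n)$, gives
$$|\psi(x)|=|\psi(\tilde x)|\le40\,\nu(e_n)\|x\|\qquad(x\in E).$$
Letting $n\to\infty$ proves (5.1).

**Case (II).** For $a\in E(c)_+$ define the closed ideal
$$I_a=\{x\in E:\ \pi(x)=0\text{ for every factor representation with }\pi(a)=0\}.$$
We first find $a\neq0$ such that $p$ is bounded on $I_a$.

If $a,a'\in E(c)_+$ are orthogonal, then by (II) every $\pi$ kills one of them, so $I_a\perp I_{a'}$. In the first alternative of Lemma 2.2(a), Lemma 3.1(a) therefore supplies $a$.

In the second alternative we have a tripotent $v\in E(c)_+$ with $W_2(v)=\mathbb Cv$. Choose $\pi$ with $\pi(v)\ne0$. Since $\pi(v)\in W_2(v)$, we get $v\in C_\pi$. As $C_\pi$ is a Hilbert triple, $\pi=I-P_0(v)$, and this map sends $E$ into $E$. So $I_v=\pi(E)$ is a Hilbert summand, on which $p$ is bounded by hypothesis. Take $a=v$.

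Apply Lemma 3.4 to $a$. By Lemma 2.1, $B(e_1)E\subset e_2^\perp$, so
$$\psi=\psi\circ(I-B(e_1)).$$
The bounded operator $I-B(e_1)$ maps $E$ into $I_a$. Hence $\psi\in E^*$.

Now let $x\in E(s)$. We show that $x-Q(e_n)^2x\perp e_{n+1}$. It suffices to check this in each factor representation with $\pi(e_{n+1})\ne0$. For such $\pi$, the factor $C_\pi$ is a Hilbert triple and $u=\pi(r(e_{n+1}))$ is nonzero. The elements $\pi(e_n)-u$ and $\pi(r(s))-u$ are orthogonal to $u$, so they vanish. Thus
$$\pi(Q(e_n)^2x)=\pi(P_2(r(s))x)=\pi(x),$$
as required. Consequently $|\psi(x)|=|\psi(Q(e_n)^2x)|\le2\nu(e_n)\|x\|$. Letting $n\to\infty$ proves (5.1). ∎

*Proof of Theorem A.* Hilbert summands are ideals and are simple, so distinct ones are orthogonal. By Lemma 3.1(a), $p$ is unbounded on only finitely many of them, say $H_1,\dots,H_n$. These are necessarily infinite-dimensional. Write $E=E'\oplus H_1\oplus\dots\oplus H_n$, where $E'=\bigcap_kH_k^\perp$.

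The projection onto $E'$ is $p$-contractive, so $(E',p)$ is complete. Every Hilbert summand of $E'$ is a Hilbert summand of $E$, so Theorem 5.1 applies to $E'$. It shows that the identity $(E',\|\cdot\|)\to(E',p)$ has closed graph. By the closed graph and open mapping theorems, the two norms are equivalent on $E'$.

This proves the first assertion and (1)⇒(2). For (2)⇒(3), take $p=\|T(\cdot)\|$. The implication (3)⇒(4) is trivial. For (4)⇒(1), suppose $H$ is an infinite-dimensional Hilbert summand and let $T_0$ be a discontinuous linear bijection of $H$. Then $T_0\oplus\mathrm{id}_{H^\perp}$ is discontinuous and preserves orthogonality in both directions. ∎

## 6. Proof of Theorem B

We need three more known facts about a Cartan factor $C$.

* **(K1)** Every tripotent of $C$ is a weak\*-sum of orthogonal minimal tripotents. For $x\in C$, we have $\|x\|=\sup_u\|P_2(u)x\|$, where $u$ runs over the minimal tripotents. A norm-one functional $\psi$ with $\psi(u)=1$ satisfies $\psi=\psi P_2(u)$. See [FR1].
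* **(K2)** If $u$ is minimal, then $P_1(u)C$ is reflexive. In each of the six types of Cartan factor it is isomorphic to a Hilbert space.
* **(K3)** If $C$ is not a Hilbert triple, any two minimal tripotents lie in a subtriple $V$ isomorphic to $S_2$ or $M_2$ [FP, Lemma 3.10].

In (K3), all minimal tripotents of $V$ are minimal in $C$. Indeed, they are conjugate under inner automorphisms of $V$, and these extend to $C$.

**(1)⇒(2).** Let $T:E\to F$ be an OP linear bijection. A Hilbert summand of $E$ is one of the factors $C_\pi$ and is killed by all other factor representations. By (1), it is one-dimensional. So $T$ is bounded by Theorem A, and $\tilde T=T^{**}$ is a weak\*-continuous isomorphism.

*Step 1. If $x\in E$, $y\in W$ and $x\perp y$, then $Tx\perp\tilde Ty$.*

Let $f\prec g$ in $\mathcal F$. By Lemma 2.1, $T(f(x))\perp T(B(g(x))E)$. By weak\*-continuity, $T(f(x))\perp\tilde T(B(g(x))W)$. Since $B(g(x))y=y$, we get $T(f(x))\perp\tilde Ty$. Finally, $x$ is a norm limit of multiples of such elements $f(x)$.

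*Step 2. If $u$ is a minimal tripotent of some $C_\pi$, then $\tilde Tu\perp\tilde T(W_0(u))$.*

By Step 1 it suffices to show that $E\cap W_0(u)$ is weak\*-dense in $W_0(u)$. This is a form of Kadison transitivity.

The projection $P=I-P_0(u)$ is the adjoint of a projection $P_*$ on $E^*$. By (K2), $PW$ is reflexive, so its dual is identified with $P_*E^*$. The adjoint of $P|_E:E\to PW$ is then the inclusion $P_*E^*\to E^*$. By the closed range theorem, the annihilator of $\ker(P|_E)$ is $P_*E^*$. Hence the weak\*-closure of $\ker(P|_E)$ is $\ker P$, as required.

*Step 3. For each good $\pi$, the restriction $\tilde T|_{C_\pi}$ is a positive multiple of a triple isomorphism.*

Write $W=C\oplus C'$, where $C=C_\pi$ and $C'=\ker\pi$. By Step 2 and (K1), $\tilde TC\perp\tilde TC'$. These two spaces add up to $F^{**}$. So each is the orthogonal complement of the other, and both are closed subtriples.

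Put $q(x)=\|\tilde Tx\|$ on $C$. Then $q$ has a constant value $w_\pi$ on minimal tripotents. This is clear if $\dim C=1$. Otherwise take $V$ as in (K3). Nonzero orthogonal elements of $V$ are multiples of minimal tripotents. So $q|_V$ is an M-norm by Step 2, and Lemma 3.2 applies.

By Step 2, $q=w_\pi$ on nonzero finite sums of orthogonal minimal tripotents. Since $q$ is weak\*-lower semicontinuous, $q\le w_\pi$ on all tripotents. The extreme points of the unit ball are tripotents, so the Krein–Milman theorem gives $q\le w_\pi\|\cdot\|$.

Conversely, let $u$ be minimal. Choose $\psi$ with $|\psi|\le q/w_\pi$ and $\psi(u)=1$. Then $\|\psi\|=1$, so by (K1),
$$\|P_2(u)x\|=|\psi(x)|\le q(x)/w_\pi .$$
Taking the supremum over $u$ gives $q=w_\pi\|\cdot\|$. By (J1), $w_\pi^{-1}\tilde T|_C$ is a triple isomorphism onto $\tilde TC$. Note that $\|T^{-1}\|^{-1}\le w_\pi\le\|T\|$.

*Step 4. Construction of the weight.*

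By Step 3, for all good $\pi$ and all $x,y,z\in E$,
$$\pi\big(T^{-1}\{Tx,Ty,Tz\}\big)=w_\pi^2\,\pi\{x,y,z\}. \tag{6.1}$$
Every element of $E$ is a cube. So there is a map $G:E\to E$ with $\pi G=w_\pi^2\pi$ for all good $\pi$.

By (1) and (J1), $\|x\|=\sup_{\pi\text{ good}}\|\pi(x)\|$. Hence $G$ is linear, and $\|\varphi(G)\|\le\sup_\pi|\varphi(w_\pi^2)|$ for every polynomial $\varphi$. Thus $G$ has a continuous functional calculus on $[\|T^{-1}\|^{-2},\|T\|^2]$.

Put $h=G^{1/2}$. Then $\pi h=w_\pi\pi$ for all good $\pi$, so $h$ is a central weight. By (6.1),
$$\{Tx,Ty,Tz\}=Th^2\{x,y,z\}. \tag{6.2}$$
This says that $S=Th^{-1}$ is a triple isomorphism.

**(2)⇒(1).** Suppose that some $a\in E$ with $0<\|a\|<1$ is killed by all good representations. Then $T=I+Q(a)^2$ is a linear bijection of $E$.

The map $T$ is OP. To see this, let $x\perp y$. If $\pi(a)=0$, then $\pi T=\pi$. Otherwise $C_\pi$ is a Hilbert triple, so $\pi$ kills $x$ or $y$, and hence kills $Tx$ or $Ty$. In both cases $\pi(Tx)\perp\pi(Ty)$.

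Suppose that $T=Sh$ as in (2), so that (6.2) holds. Fix $\pi$ with $\pi(a)\ne0$. Then $H=\pi(E)$ is an inner product space of dimension at least $2$. Taking cube roots shows that $h$ preserves $E\cap\ker\pi$, so $h$ induces a linear map $h_\pi$ on $H$. The identity $h_\pi\{\xi,\xi,\xi\}=\{\xi,h_\pi\xi,\xi\}$ shows that every nonzero vector is an eigenvector. So $h_\pi$ is a scalar.

By (6.2), the map $I+Q(\pi a)^2$ induced by $T$ on $H$ is then a multiple of an isometry. This is impossible, since it has the eigenvalues $1$ and $1+\|\pi a\|^4$. ∎

## 7. Proof of Theorem C

A zero-product preserver need not give an M-norm. We use the same dichotomy, with an algebraic identity in place of Proposition 4.1.

Put $a\diamond b=T^{-1}(T(a)T(b))$. This is an associative product on $A$ with zero left and right annihilators, and $ab=0$ implies $a\diamond b=0$. Let $\tilde A$ be the unitization of $A$. Following the approach of [GT], consider
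$$\mathcal R=\{x\in A:\ (ax)\diamond b=a\diamond(xb)\text{ for all }a,b\in A\}.$$
This is a subalgebra of $A$. We shall show that $\mathcal R=A$.

**Lemma 7.1.** *Let $x\in A$ and $e,e'\in\tilde A_+$ satisfy $ex=x=xe'$ and $ee'=0$. Then $x\in\mathcal R$.*

*Proof.* We have $x^2=xe'ex=0$, so $(ax+ae)(e'b-xb)=0$. Expand the corresponding $\diamond$-product. The terms $(ax)\diamond(xb)$ and $(ae)\diamond(e'b)$ vanish, leaving
$$(ax)\diamond(e'b)=(ae)\diamond(xb).$$
Since $x(1-e')=0=(1-e)x$, the left side equals $(ax)\diamond b$ and the right side equals $a\diamond(xb)$. ∎

**Lemma 7.2.** *For every nonzero $c\in A_+$, the algebra $D=\overline{cAc}$ contains a nonzero positive element $v$ with $v\tilde A\subset\mathcal R$.*

*Proof.* Apply Lemma 2.2(b) with $E=A$, so that $E(c)=D$.

*Case (I).* There are $a\in D_+$, $b\perp a$ and $x\in A$ such that $ax^*b+bx^*a\ne0$. One of $ax^*b$ and $axb^*$ is then a nonzero element $z$ with $z^2=0$ and $zz^*\in D$. In a faithful representation write $z=z_0\otimes e_{12}$ with $z_0\ge0$, up to a zero summand. For $f\in\mathcal F$ put $f_{ij}=f(z_0)\otimes e_{ij}\in C^*(z)$. Then $f_{11}\in D$.

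Choose $f\prec g\prec k\prec l\prec m$ in $\mathcal F$ with $f_{11}\ne0$. For $y\in\tilde A$,
$$f_{11}y=f_{11}y(1-l_{11})+\big(f_{11}y\,(\sqrt l)_{12}\big)\,(\sqrt l)_{21}.$$
Lemma 7.1 applies to the first summand with $(e,e')=(g_{11},1-k_{11})$. It applies to the two factors of the second summand with $(m_{11},m_{22})$ and $(m_{22},m_{11})$, respectively. So $v=f_{11}$ works.

*Case (II).* Every irreducible representation that does not kill $D$ is one-dimensional. Hence $D$ is central, and is therefore an ideal of $A$.

Suppose $D$ contains a nonzero projection $v$ with $vAv=\mathbb Cv$. Then $v\tilde A=\mathbb Cv$, and $v\in\mathcal R$ because
$$(av)\diamond b=(av)\diamond(vb)=a\diamond(vb).$$

Otherwise, by Lemma 2.2(a), $D$ contains nonzero mutually orthogonal closed ideals $I_1,I_2,\dots$ of $A$. We claim that, for all but finitely many $n$, there is a constant $K_n$ with
$$\|T(x)T(y)\|\le K_n\|x\|\|Ty\|\qquad(x,y\in I_n).$$
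If not, pass to a subsequence and choose $x_n,y_n\in I_n$ with $\|x_n\|\le2^{-n}$ and $\|T(x_n)T(y_n)\|>n\|Ty_n\|$. For $x=\sum x_n$ we have $T(x)T(y_n)=T(x_n)T(y_n)$. So $\|Tx\|>n$ for all $n$, which is absurd.

The same argument applies in the other variable. Hence, on some $I=I_n$, the bilinear map $V(x,y)=T(x)T(y)$ is separately continuous, and therefore bounded. A bounded bilinear map on a C\*-algebra that vanishes on pairs with zero product satisfies $V(xy,z)=V(x,yz)$ [ABEV].

Choose $v,e\in I_+$ with $ev=v\ne0$. For $x\in v\tilde A$ we have $x\in I$ and $ex=x=xe$. So for all $a,b\in A$,
$$(ax)\diamond b=(aex)\diamond(eb)=(ae)\diamond(xeb)=a\diamond(xb).\qquad∎$$

*Proof of Theorem C.* For $x\in\mathcal R$ and $y,a,b\in A$,
$$y\diamond\big(x(a\diamond b)\big)=(yx)\diamond a\diamond b=y\diamond(xa)\diamond b .$$
Hence
$$x(a\diamond b)=(xa)\diamond b\qquad(x\in\mathcal R). \tag{7.1}$$

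Let $a,y,b\in A$, and put $d=(ay)\diamond b-a\diamond(yb)$. Suppose $d\neq0$, and take $v$ from Lemma 7.2 with $c=dd^*$. The elements $v^2$, $va$ and $vay$ lie in $\mathcal R$. So by (7.1),
$$v^2d=(v^2ay)\diamond b-(v^2a)\diamond(yb)=v\diamond(vayb)-v\diamond(vayb)=0 .$$
Since $v\in\overline{dA}$, this forces $v^3=0$, a contradiction. Thus $\mathcal R=A$.

By (7.1) and its mirror image,
$$x(a\diamond b)=x\diamond(ab),\qquad (a\diamond b)x=(ab)\diamond x\qquad(x,a,b\in A).$$
Every element of $A$ is a product. So $G(ab)=a\diamond b$ is a well-defined map $G:A\to A$, and it satisfies
$$xG(y)=x\diamond y=G(x)y .$$
These identities show that $G$ is linear and injective. It is surjective because every element of $B$ is a product. Thus $(G,G)$ and $(G^{-1},G^{-1})$ are double centralizers, so $G$ is multiplication by an invertible central multiplier $g$.

We now have $T(a)T(b)=T(gab)$. Hence $\Theta(a)=T(g^{-1}a)$ is an algebra isomorphism. Isomorphisms between semisimple Banach algebras are continuous [Jo], so $T$ is continuous. ∎

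## 8. The hypotheses are needed

We use a discontinuous OP functional of the kind found by Jarosz [Ja]. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and let
$$J=\{f\in C[0,1]: \{n:f(1/n)=0\}\in\mathcal U\}.$$
If $fg=0$, then $f\in J$ or $g\in J$. The functions $1$ and $\iota(t)=t$ are linearly independent modulo $J$. So there is a linear functional $\psi$ vanishing on $J$ with $\psi(1)=\psi(\iota)=1$. It is OP, and it is discontinuous because $\iota\in\overline J$. The maps $\psi$ and $f\mapsto(f,\psi(f))$ show that neither injectivity nor closed range can be dropped from Theorem A(3).

The paper [OPR] also treats *semi-M-norms*, which are only required to satisfy $p(a\pm b)\ge\max\{p(a),p(b)\}$ for $a\perp b$. Complete semi-M-norms on von Neumann algebras are continuous [OPR]. This fails for general C\*-algebras, so Theorem A needs the full M-condition. On $C[0,1]$ put
$$p(f)=\max\{\operatorname{diam}f([0,1]),\ |\psi(f)|\}.$$
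This norm is discontinuous. It is complete, because $f\mapsto(f+\mathbb C1,\psi(f))$ is a bijection onto $(C[0,1]/\mathbb C1)\oplus\mathbb C$ and the diameter is equivalent to the quotient norm. If $f,g\ne0$ and $fg=0$, then $f$ and $g$ have a common zero, by connectedness. So the range of $f\pm g$ contains the ranges of $f$ and $\pm g$. Since also $\psi(f)\psi(g)=0$, the norm $p$ is a semi-M-norm.
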